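\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\bE}{\mathbb E}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title{Elementary subalgebras and generic vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
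We give a short proof of the theorem of Carlson, Friedlander, and Pevtsova
which describes the elementary subalgebras of maximal dimension of $\gl_n$,
$\fsl_n$, and $\fsp_{2n}$. Evaluation at one generic vector of the defining
representation yields the dimension bound and the case of equality in both
types, without induction, triangularization, or root systems. The varieties
of these subalgebras are identified with Grassmannians by an explicit inverse
map, in every characteristic in type $A$ and in odd characteristic in type $C$.
\end{abstract}

\maketitle

\section{Introduction}

A subalgebra $\epsilon$ of a $p$-restricted Lie algebra $\fg$ is called
\emph{elementary} when its bracket and its $p$-operation both vanish. Those of
dimension $r$ form a projective variety $\bE(r,\fg)$, a reduced closed
subvariety of $\Grass(r,\fg)$, introduced by Jon Carlson, Eric Friedlander, and
Julia Pevtsova in \cite{CFP}. The principal computation of that paper finds the
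largest $r$ for which $\bE(r,\fg)$ is non-empty when $\fg$ is special linear or
symplectic, and describes the variety for this $r$:
\begin{align*}
\bE(m^2,\fsl_{2m}) &\simeq \Grass(m,2m) && (m\geq 1),\\
\bE(m(m+1),\fsl_{2m+1}) &\simeq \Grass(m,2m+1)\sqcup\Grass(m+1,2m+1) && (m\geq 2),\\
\bE\bigl(\tfrac{n(n+1)}{2},\fsp_{2n}\bigr) &\simeq \LG(n,2n) && (n\geq 1,\ p\neq 2).
\end{align*}
Here $\LG$ denotes the Lagrangian Grassmannian. Our purpose is to derive all
three statements from a single piece of linear algebra.

The question goes back to the work of Schur \cite{Sch} and Jacobson \cite{Jac}
on commuting matrices and of Malcev \cite{Mal} on complex simple Lie algebras;
analogues for finite classical groups were treated by Barry \cite{Bar} and Wong
\cite{Wong}. The proof in \cite{CFP} assumes $p>2$. It conjugates $\epsilon$
into a Borel subalgebra and then inducts on the rank through Heisenberg ideals,
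with a separate computation for each of the three families. This gives
homeomorphisms, which are shown to be isomorphisms for large $p$ by appeal to a
separability theorem. Pevtsova and Stark \cite{PS} remove the need for large
$p$ and treat the other simple types as well. Following Malcev, they pass to
leading terms for an ordering of the roots and use the classification of the
largest sets of commuting roots; they then prove that the orbit maps are
separable. Thus the statements above are known, and our contribution is the
proof.

For the inequality in type $A$ alone there are already very short arguments:
the induction of Mirzakhani \cite{Mir}, and the module-theoretic proofs of
Gustafson \cite{Gus} and Cowsik \cite{Cow}, which restrict the operators to a
set of generators of the module. We claim no saving on that inequality in
isolation. The saving is in the theorem as a whole. One count, of comparable
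length, proves the symplectic bound too, and in both types the classification
is read off from the case of equality in that count.

The count is as follows. Let $V$ be the defining representation, let $v\in V$
be generic, and put $W=\epsilon v$ and $d=\dim W$. An element of $\epsilon$
which kills $v$ must kill $W$ and map $V$ into $W$. This leaves room for only
\[
d+d(n-d-1)=d(n-d) \quad\text{in } \gl_n,
\qquad
d+\binom d2=\binom{d+1}2 \quad\text{in } \fsp_{2n}
\]
dimensions, and in the second case $d\leq n$ because $W$ is isotropic. If
equality holds, then $\epsilon$ contains many operators of rank one, and
commuting with these determines $\epsilon$.

The property of generic vectors just used (Lemma~\ref{lem:generic}) is a form
of a classical lemma of Flanders \cite{Fla} on spaces of matrices of bounded
rank. It was recently applied to commutative matrix algebras, in essentially
the form we need, by Li, Luo, Song, and Zeng \cite{LLSZ}, who use it to bound
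the dimension of an algebra with a fixed number of generators. The isotropy of
$W$ is the familiar isotropy of orbits of commuting Hamiltonians. We have not
found these facts used for the present classification. Both are proved below.

In Section~\ref{sec:model} we describe the subalgebras which turn out to be
the largest ones, and show that they are parametrized by Grassmannians.
Section~\ref{sec:generic} contains two lemmas on generic vectors. The main
results, Theorems~\ref{thm:A} and~\ref{thm:C}, are proved in
Section~\ref{sec:max}, where we also deduce the corresponding result for
maximal parabolic subalgebras of $\fsl_n$.

Throughout, $k$ is algebraically closed of characteristic $p>0$, the space $V$
is non-zero and finite dimensional over $k$, and varieties are reduced. The
$p$-operation on $\gl(V)$ is the $p$-th power, so an elementary subalgebra
consists of commuting nilpotent operators. In particular $\gl(V)$ and
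$\fsl(V)$ have the same elementary subalgebras. For $\epsilon\subset\gl(V)$ and
$S\subset V$, we write $\epsilon S$ for the span of the vectors $xs$ with
$x\in\epsilon$ and $s\in S$.

\section{The subalgebras $\fu_W$ of $\gl(V)$ and $\fsp(V)$}
\label{sec:model}

We begin with a coordinate-free description of the relevant nilpotent radicals.

\begin{defn}
For $\fg=\gl(V)$ or $\fsp(V)$ and a subspace $W\subset V$, set
\[
\fu_W=\{x\in\fg \mid xV\subset W,\ xW=0\}.
\]
The product of any two elements of $\fu_W$ is zero, so $\fu_W$ is elementary.
\end{defn}

\begin{ex}
\label{ex:A}
Let $\fg=\gl(V)$, $\dim V=n$, and $\dim W=d$ with $0<d<n$. Then
$\fu_W=\Hom(V/W,W)$ has dimension $d(n-d)$, and $\fu_WV=W$. For the standard
$d$-plane this is the block $\fu_{d,n-d}$ of \cite{CFP}.
\end{ex}

\begin{ex}
\label{ex:C}
Let $\omega$ be a symplectic form on $V$ and $\fg=\fsp(V)$. An operator $x$
lies in $\fg$ exactly when the bilinear form $\omega(xa,b)$ is symmetric in
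$a,b$, and then $\Ker x=(xV)^\perp$. Let $W$ be isotropic of dimension $d$. For
$x\in\fg$, the condition $xV\subset W$ is equivalent to $xW^\perp=0$, and so
implies $xW=0$. Hence
\[
\fu_W=\{x\in\fg\mid xV\subset W\}
\]
is identified with the space of symmetric bilinear forms on $V/W^\perp$, and
has dimension $\binom{d+1}2$. For each non-zero $w\in W$ it contains the rank
one operator
\[
t_w\colon a\mapsto\omega(w,a)\,w,
\]
whose kernel is $w^\perp$. In particular $\fu_WV=W$. If $\dim V=2n$ and $W$ is
the standard Lagrangian, then $\fu_W$ is the nilpotent radical $\fu_{\alpha_n}$
of \cite{CFP}.
\end{ex}

Since $W$ can be recovered from $\fu_W$ by a linear construction, no question
of separability arises. The same identification in type $A$ over $\mathbb C$ is
discussed in \cite{Pat}.

\begin{prop}
\label{prop:embed}
Let $X=\Grass(d,V)$ with $0<d<\dim V$ if $\fg=\gl(V)$, and let $X$ be the
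Lagrangian Grassmannian of $V$ if $\fg=\fsp(V)$. Let $r$ be the common
dimension of the $\fu_W$ for $W\in X$. Then $W\mapsto\fu_W$ is an isomorphism
of $X$ onto a closed subvariety of $\bE(r,\fg)$.
\end{prop}

\begin{proof}
On a variety, the kernel and the image of a map of vector bundles of constant
rank are subbundles, and a subbundle of a trivial bundle defines a morphism to
a Grassmannian. Now $\fu_W$ is the kernel of the natural map
\[
\fg\longrightarrow\Hom(V,V/W)\oplus\Hom(W,V),
\]
which has constant rank as $W$ ranges over $X$. So $W\mapsto\fu_W$ is a
morphism. Its image $Y$ is closed because $X$ is projective. For
$\epsilon\in Y$, the evaluation map $\epsilon\otimes V\to V$ has image
$\epsilon V$, and it has constant rank because $\fu_WV=W$. So
$\epsilon\mapsto\epsilon V$ is a morphism $Y\to X$, inverse to the first.
\end{proof}

We note that $g\fu_Wg^{-1}=\fu_{gW}$ for $g$ in $\SL(V)$, respectively
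$\Sp(V)$. These groups act transitively on $X$, so the image of $X$ is a single
conjugacy class. Under the usual identification of $X$ with a quotient $G/P$,
the map of Proposition~\ref{prop:embed} is the one induced by the orbit map,
which is the morphism considered in \cite{CFP}.

\section{Generic vectors for an elementary subalgebra}
\label{sec:generic}

In this section $\epsilon$ is an elementary subalgebra of $\gl(V)$.

\begin{defn}
A vector $v\in V$ is \emph{generic} for $\epsilon$ if $v\notin\epsilon V$ and
$\dim\epsilon v\geq\dim\epsilon a$ for all $a\in V$. We write
$\epsilon_v=\{x\in\epsilon\mid xv=0\}$, so that
\[
\dim\epsilon=\dim\epsilon v+\dim\epsilon_v .
\]
\end{defn}

Every sufficiently long product of elements of $\epsilon$ vanishes, so
$\epsilon V\neq V$. Thus each of the two conditions defines a non-empty open
subset of $V$, and the generic vectors form a dense open subset.

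\begin{lemma}[cf.\ \cite{Fla}, \cite{LLSZ}]
\label{lem:generic}
Let $v$ be generic and $W=\epsilon v$. Then every $x\in\epsilon_v$ satisfies
$xW=0$ and $xV\subset W$.
\end{lemma}

\begin{proof}
For $y\in\epsilon$ we have $x(yv)=y(xv)=0$, so $xW=0$. Choose
$y_1,\dots,y_d\in\epsilon$ such that $y_1v,\dots,y_dv$ is a basis of $W$, and
let $a\in V$. For $t\in k^\times$ we have $xa=t^{-1}x(v+ta)$, so the $d+1$
vectors
\[
y_1(v+ta),\ \dots,\ y_d(v+ta),\ xa
\]
lie in $\epsilon(v+ta)$, which has dimension at most $d$. They are therefore
linearly dependent. This is a closed condition on $t$, so it holds at $t=0$ as
well. Hence $xa\in W$.
\end{proof}

The second lemma settles the case of equality in both types.

\begin{lemma}
\label{lem:rankone}
Let $v$ be generic and $W=\epsilon v$.
\begin{enumerate}
\item If $y\in\epsilon$ has rank one, then $xy=yx=0$ for all $x\in\epsilon$.
\item If $\epsilon$ contains a family of rank one operators with common kernel
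$W+kv$, then $\epsilon V=W$. (The empty family has common kernel $V$.)
\end{enumerate}
\end{lemma}

\begin{proof}
Since $x$ commutes with $y$, it preserves the line $yV$; being nilpotent, it
kills that line. This proves (1). In (2), it follows that
$W\subset\epsilon V\subset W+kv$, while $v\notin\epsilon V$.
\end{proof}

\section{The varieties $\bE(r,\fg)$ for maximal $r$}
\label{sec:max}

We treat the general linear case first, taking even and odd dimensions
together. There is no restriction on $p$.

\begin{thm}
\label{thm:A}
Let $\dim V=n\geq2$, and let $\fg$ be $\gl(V)$ or $\fsl(V)$.
\begin{enumerate}
\item The largest dimension of an elementary subalgebra of $\fg$ is
$r=\lfloor n^2/4\rfloor$.
\item If $n\neq3$, the elementary subalgebras of dimension $r$ are the $\fu_W$
with $\dim W\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$. They form one
conjugacy class under $\SL(V)$ if $n$ is even, and two if $n$ is odd.
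\item The map $W\mapsto\fu_W$ gives isomorphisms of varieties
\begin{align*}
\Grass(m,V)&\simeq\bE(r,\fg) &&\text{if } n=2m,\\
\Grass(m,V)\sqcup\Grass(m+1,V)&\simeq\bE(r,\fg) &&\text{if } n=2m+1\geq5.
\end{align*}
\end{enumerate}
\end{thm}

\begin{proof}
Let $\epsilon$ be elementary and $v$ generic. Put $W=\epsilon v$, $d=\dim W$,
and $H=W+kv$. Since $v\notin\epsilon V$, we have $\dim H=d+1$. By
Lemma~\ref{lem:generic}, $\epsilon_v\subset\Hom(V/H,W)$. Therefore
\[
\dim\epsilon\ \leq\ d+d(n-d-1)\ =\ d(n-d)\ \leq\ \lfloor n^2/4\rfloor .
\]
Together with Example~\ref{ex:A}, this proves (1).

If $\dim\epsilon=r$, then $d\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$ and
$\epsilon_v=\Hom(V/H,W)$. The rank one operators in this space have common
kernel $H$, so $\epsilon V=W$ by Lemma~\ref{lem:rankone}(2). If $n\geq4$, then
$H\neq V$, so every line in $W$ is the image of one of these operators, and
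$\epsilon W=0$ by Lemma~\ref{lem:rankone}(1). If $n=2$, then $W=\epsilon V$ is
an $\epsilon$-stable line, and again $\epsilon W=0$. Thus
$\epsilon\subset\fu_W$, and the dimensions agree.

The remaining assertions follow from Proposition~\ref{prop:embed} and the
paragraph after it. For odd $n$, the images of the two Grassmannians are
closed, and they are disjoint because $\dim\fu_WV=\dim W$.
\end{proof}

In the symplectic case the form supplies two further constraints: $W$ is
isotropic, and an operator which kills $v$ has its image in $v^\perp$.

\begin{thm}
\label{thm:C}
Let $V$ be a symplectic space of dimension $2n$, and assume $p\neq2$.
\begin{enumerate}
\item The largest dimension of an elementary subalgebra of $\fsp(V)$ is
$r=\frac{n(n+1)}2$.
\item The elementary subalgebras of dimension $r$ are the $\fu_W$ with $W$
Lagrangian. They form one conjugacy class under $\Sp(V)$.
\item The map $W\mapsto\fu_W$ is an isomorphism of varieties
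$\LG(n,V)\simeq\bE(r,\fsp(V))$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\epsilon\neq0$ be elementary, and fix $0\neq x_0\in\epsilon$. The
symmetric form $\omega(x_0a,b)$ is non-zero and $p\neq2$, so the quadratic form
$\omega(x_0a,a)$ is non-zero. We may thus choose a generic $v$ with
$\omega(x_0v,v)\neq0$. Put $W=\epsilon v$ and $d=\dim W$. Then
$Z=W\cap v^\perp$ has dimension $d-1$.

For $x,y\in\epsilon$, the left side of
\[
\omega(xv,yv)=-\omega(yxv,v)
\]
is skew-symmetric in $x,y$ and the right side is symmetric, so both vanish.
Hence $W$ is isotropic and $d\leq n$. If $x\in\epsilon_v$, then $xV\subset W$
by Lemma~\ref{lem:generic}, and $xV=(\Ker x)^\perp\subset v^\perp$. So
$\epsilon_v\subset\fu_Z$ by Example~\ref{ex:C}, and
\[
\dim\epsilon\ \leq\ d+\binom d2\ =\ \binom{d+1}2\ \leq\ \binom{n+1}2 .
\]
Together with Example~\ref{ex:C}, this proves (1).

If $\dim\epsilon=r$, then $W$ is Lagrangian and $\epsilon_v=\fu_Z$. The rank
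one operators $t_z$ with $0\neq z\in Z$ have common kernel
$Z^\perp=W^\perp+kv=W+kv$, so $\epsilon V=W$ by Lemma~\ref{lem:rankone}(2).
Thus $\epsilon\subset\fu_W$, and the dimensions agree. The remaining assertions
follow from Proposition~\ref{prop:embed} and the paragraph after it.
\end{proof}

\begin{remark}
Neither exclusion can be dropped. If $\dim V=3$, $p>2$, and $x$ is a regular
nilpotent operator, then $x$ and $x^2$ span an elementary subalgebra of
dimension $2$ which is not of the form $\fu_W$. If $p=2$ and $V$ is symplectic
of dimension $4$, fix $w\neq0$, and for $a\in w^\perp$ put
$x_a(b)=\omega(w,b)a+\omega(a,b)w$. Then $x_ax_{a'}=\omega(a,a')t_w$, and all
products of $t_w$ with itself or with an $x_a$ vanish. So $t_w$ and the $x_a$
span an elementary subalgebra $\epsilon\subset\fsp(V)$ of dimension $3$, for
which $\epsilon V=w^\perp$ is not Lagrangian.
\end{remark}

We conclude with the maximal parabolic subalgebras of $\fsl_n$, which are
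handled in \cite{CFP} by means of the Bruhat decomposition and double cosets.

\begin{cor}
\label{cor:parabolic}
Let $\dim V=n\geq4$ and $m=\lfloor n/2\rfloor$. Let $\fp\subset\fsl(V)$ be the
stabilizer of a subspace $S$ of dimension $s$, where $1\leq s\leq m$. Then the
largest dimension of an elementary subalgebra of $\fp$ is
$r=\lfloor n^2/4\rfloor$, and
\[
\bE(r,\fp)\simeq
\begin{cases}
\Grass(m,n-s) & \text{if $n$ is even,}\\
\Grass(m,n-s)\sqcup\Grass(m+1,n-s) & \text{if $n$ is odd.}
\end{cases}
\]
\end{cor}

\begin{proof}
Let $W$ have dimension $d\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$. If
$S\subset W$, then $\fu_WS=0$. Otherwise $\fu_WS=W$, which is not contained in
$S$ because $d\geq s$ and $W\neq S$. So $\fu_W\subset\fp$ if and only if
$S\subset W$. Such $W$ are parametrized by
$\Grass(d-s,V/S)\simeq\Grass(n-d,n-s)$. Now apply Theorem~\ref{thm:A}.
\end{proof}

\begin{remark}
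In the August 2014 version of \cite{CFP}, both components for odd $n$ are
listed as $\Grass(m,n-s)$. One of them should be $\Grass(m+1,n-s)$, in
agreement with the corollary which follows that theorem there.
\end{remark}

\end{document}
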